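\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSU}{{\operatorname{PSU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\Sub}{{\operatorname{Sub}}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon
\let\Om=\Omega

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Subnormalisers and reflecting hyperplanes]{Subnormalisers and reflecting
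hyperplanes\\ in finite quasi-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Malle's determination of the subnormalisers of
$\ell$-elements in finite quasi-simple groups with abelian Sylow
$\ell$-subgroups. For groups of Lie type, the analysis of maximal subgroups is
replaced by a product formula over the reflecting hyperplanes of the relative
Weyl group. No machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{subnormaliser} $\Sub_G(x)$ of an element $x$ of a finite group $G$ is
generated by all $g\in G$ such that $\langle x\rangle$ is subnormal in
$\langle x,g\rangle$. For $x$ of prime power order, Moret\'o and Rizo have
conjectured a correspondence between the irreducible characters of $G$ and of
$\Sub_G(x)$ that do not vanish at $x$ (see \cite{Mo26}). Subnormalisers also
govern quasi-semiregular elements of permutation groups \cite{GMP}. With these
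applications in view, Malle \cite[Thm~2]{Ma} determined them in the
quasi-simple groups with abelian Sylow subgroups. We give a simpler proof of his
theorem. Since $\Sub_G(1)=G$, it can be put as follows.

\begin{thmA}   \label{thm:main}
 Let $G$ be a finite quasi-simple group with an abelian Sylow $\ell$-subgroup
 $P$, and let $1\ne x\in P$. Then $\Sub_G(x)$ is the full preimage of the
 subnormaliser of $xZ(G)$ in $G/Z(G)$. For $G$ simple, the following hold.
 \begin{enumerate}[\rm(a)]
  \item If $P$ is cyclic, then $\Sub_G(x)=N_G(\langle x\rangle)$.
  \item If $G\cong\PSL_2(\ell^f)$, then $\Sub_G(x)=N_G(P)$. For all other $G$
   with $\ell=2$ we have $\Sub_G(x)=G$.
  \item In all remaining cases $\Sub_G(x)$ is as listed in
   Theorems~\ref{thm:class} and~\ref{thm:exc} and
   Propositions~\ref{prop:L3}, \ref{prop:alt} and~\ref{prop:spor}.
 \end{enumerate}
\end{thmA}

The proof in \cite{Ma} first finds all maximal overgroups of normalisers of
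Sylow tori. This takes Aschbacher's theorem and bounds on representation degrees
for each classical series, the results on maximal subgroups of exceptional
groups, and computer calculations. We do not determine these overgroups, and do
not need them. Let $G$ be of Lie type in characteristic $p$. The $p$-part of
$|G:C_G(P)|$ is a product of local terms, one for each reflecting hyperplane of
the relative Weyl group. A subgroup containing $N_G(P)$ and enough hyperplane
centralisers has a simple section $K$ with the same local terms, and the product
formula holds in $K$ as well. So the subgroup tends to contain a Sylow
$p$-subgroup of $G$, and then it equals $G$. The question of how $K$ embeds in
$G$ arises in only two cases.

We use the classification of the finite simple groups, on which
Theorem~\ref{thm:main} depends in any case, the theory of Sylow tori, and the
Atlas. Outside the Atlas, the only maximal subgroup we quote is the monomial
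subgroup of $\PSL_3(q)$ and $\PSU_3(q)$.

Several ingredients have precedents. Lemma~\ref{lem:sub}(a) is from
\cite{Ma25}. The groups $M(\cO)N$ below are finite counterparts of the algebraic
groups constructed in \cite[\S4]{Ma}, where one inclusion is proved a priori.
Generation by \emph{all} hyperplane centralisers goes back to Seitz \cite{Se82};
see also the work of Gorenstein and Lyons \cite{GL83} on strongly $\ell$-embedded
subgroups. Overgroups of maximal tori over large fields were studied in
\cite{Se83}. None of these results is assumed here. Identifying a simple section
from components of centralisers is a standard device of local group theory, and
our product formula, a count of roots, resembles the Brauer--Wielandt formula.

Our lists differ from those of \cite{Ma} in one entry for $E_8(q)$; see
Remark~\ref{rem:E8}. They also cover $\PSL_3(q)$, $\PSU_3(q)$ and $O'N$ at
$\ell=3$, which we did not find there.

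Section~\ref{sec:ab} contains two general facts, and Section~\ref{sec:hyp} the
generation result for groups of Lie type. This is applied to classical and
exceptional groups in Sections~\ref{sec:class} and~\ref{sec:exc}. Alternating
and sporadic groups follow in Sections~\ref{sec:alt} and~\ref{sec:spor}, the
latter ending with the proof of Theorem~\ref{thm:main}.

\section{Subnormalisers and simple sections in the abelian Sylow case}
\label{sec:ab}

Throughout, $G$ is a finite group with an abelian Sylow $\ell$-subgroup $P$. We
put $N=N_G(P)$ and $E=\{y\in P\mid y^\ell=1\}$. The automiser
$W=W(G)=N_G(E)/C_G(E)$ is induced by $N$ and has order prime to $\ell$. A
\emph{hyperplane} is a subgroup of index $\ell$ in $E$.

\begin{lem}   \label{lem:sub}
 Let $x\in P$.
 \begin{enumerate}[\rm(a)]
  \item $\Sub_G(x)=\langle C_G(x),N\rangle$.
  \item $\Sub_G(x)\ge N_G(\langle x\rangle)$, with equality if $P$ is cyclic.
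  \item If $G$ is perfect, then $Z(G)$ is an $\ell'$-group and $\Sub_G(x)$ is
   the full preimage of the subnormaliser of $xZ(G)$ in $G/Z(G)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Clearly $C_G(x)\le\Sub_G(x)$, and for $g\in N$ we have
$\langle x\rangle\unlhd P\cap\langle x,g\rangle\unlhd\langle x,g\rangle$.
Conversely, if $\langle x\rangle$ is subnormal in $\langle x,g\rangle$, then $x$
lies in the abelian group $R=O_\ell(\langle x,g\rangle)$. Conjugating in
$C_G(x)$ we may assume $R\le P$. The Frattini argument then gives
$g\in N_G(R)=C_G(R)N_N(R)\subseteq C_G(x)N$. This proves (a), and (b) follows at
once. In (c), transfer shows $P\cap Z(G)=1$, so $C_G(x)$ and $N$ are the full
preimages of the corresponding subgroups of $G/Z(G)$.
\end{proof}

Let $E$ be non-cyclic. A set $\cO$ of hyperplanes is \emph{indecomposable} if
there is no decomposition $E=E_1\times E_2$ with $E_1,E_2\ne1$ such that every
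member of $\cO$ contains $E_1$ or $E_2$. In rank~2 this means $|\cO|\ge3$.

\begin{prop}   \label{prop:section}
 Assume that $W$ is irreducible on the non-cyclic group $E$, that $\cO$ is
 indecomposable, and that for each $h\in\cO$ the group $C_G(h)$ has a
 quasi-simple normal subgroup $D_h$ of order divisible by $\ell$. Let $H\le G$
 contain $N$ and all the $D_h$. Put $\bar H=H/O_{\ell'}(H)$ and identify $E$ with
 its image. Then $\bar H$ has a non-abelian simple normal subgroup $K\ge E$ such
 that $W(K)\le W$ and each $\bar D_h$ is a component of $C_K(h)$. The group $K$
 is neither alternating nor of Lie type in characteristic~$\ell$.
\end{prop}

\begin{proof}
Let $K$ be a minimal normal subgroup of $\bar H$. Its order is divisible by
$\ell$, so $E\le K$ by irreducibility. As $Z(D_h)$ is an $\ell'$-group, $D_h$ is
generated by the conjugates of $E\cap D_h$. Hence $\bar D_h\le K$ and
$C_E(\bar D_h)=h$. By coprime action $\bar D_h$ is normal in $C_K(h)$, and
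$W(K)\le W$.

So $K=K_1\times\cdots\times K_t$ with non-abelian simple $K_i$, and $E$ is the
product of the non-trivial groups $E_i=E\cap K_i$. The component $\bar D_h$ of
$C_K(h)=\prod C_{K_i}(h)$ lies in one factor $K_i$, whence $h\ge E_j$ for all
$j\ne i$. Since $\cO$ is indecomposable, $t=1$.

In characteristic $\ell$ only $\PSL_2(\ell^f)$ has abelian Sylow
$\ell$-subgroups, and there $C_K(h)$ is abelian. If $K$ is alternating, then
$\ell$ is odd and $E$ is generated by disjoint $\ell$-cycles. Here $C_K(h)$ has a
component of order divisible by $\ell$ only if $h$ is generated by all but one of
these cycles, and such hyperplanes form a decomposable set.
\end{proof}

\section{Reflecting hyperplanes in groups of Lie type}   \label{sec:hyp}

Let $\bG$ be a simple simply connected algebraic group in characteristic $p$,
with a Steinberg map $F$ such that $G=\bG^F$ is quasi-simple. Assume that
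$\ell\ne p$ is odd and that $P$ is abelian and non-cyclic. This covers all simple
groups of Lie type with such a Sylow subgroup, with two exceptions. One is the
Tits group, which we count as sporadic. The other is $\PSL_3^\pm(q)$ with
$\ell=3$ and $(q\mp1)_3=3$. Indeed, in every other case where an odd prime $\ell$
divides $|Z(\bG^F)|$, the simple quotient has non-abelian Sylow $\ell$-subgroups.
Here and below, superscripts $+$ and $-$ on $\SL_n$, $A_n$ and $E_6$ indicate the
untwisted and the twisted form.

\subsection{The local data}
Let $q$ be the field parameter of $G$, and write $e_s(q)$ for the order of $q$
modulo a prime $s$. Put $d=e_\ell(q)$; for $\tw2F_4(q^2)$ use instead the
appropriate cyclotomic polynomial over $\mathbb Z[\sqrt2]$. We use the following
facts on Sylow tori (see \cite{BM92,BMM93}, \cite[Prop.~2.2]{CE94},
\cite[\S2]{Ma14} and \cite[\S3.5]{GM20}).
\begin{itemize}
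 \item $P$ lies in a Sylow $d$-torus $\bS$, the centralisers in $\bG$ of subsets
  of $P$ are $d$-split Levi subgroups, and $C_\bG(E)=C_\bG(\bS)$.
 \item $W$ is an irreducible complex reflection group, and $E$ is the reduction
  modulo $\ell$ of its reflection module. The set $\cA=\cA(G)$ of reflecting
  hyperplanes consists of the hyperplanes $h$ with $C_\bG(h)\ne C_\bG(E)$.
\end{itemize}
For $h\in\cA$, exactly one $F$-orbit of simple components of $C_\bG(h)$ does not
centralise $E$. Let $Y_h=Y_h(G)$ be the group of $F$-fixed points of their
product. For $\cO\subseteq\cA$ put
$$M(\cO)=\langle Y_h\mid h\in\cO\rangle.$$
We use the same notation for central quotients of $G$.

The set $\cA$ is indecomposable. Indeed, given a decomposition
$E=E_1\times E_2$, a reflection fixing $E_1$ pointwise permutes the members of
$\cA$ not containing $E_1$. These intersect in $E_2$. By symmetry both factors
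would be $W$-stable.
\smallskip

\emph{Classical groups} \cite[Exmp.~3.5.14, 3.5.15, 3.5.29]{GM20}. Let $V$ be the
natural module, with $q$ odd if $V$ is orthogonal of odd dimension. Let $I(V)$ be
its isometry group, or $\GL(V)$ in the linear case. By Lemma~\ref{lem:sub}(c) we
may take for $G$ the usual subgroup $\Om(V)$, that is, $\SL(V)$, $\SU(V)$,
$\Sp(V)$ or the orthogonal group $\Om(V)$. Put $m=d$ in the linear case,
$m=e_\ell(-q)$ in the unitary case, and $m=\operatorname{lcm}(2,d)$ otherwise.
Put $Q=q^m$ in the first two cases and $Q=q^{m/2}$ otherwise. Then
$$V=V_0\perp V_1\perp\cdots\perp V_a,\qquad P=(P_1\times\cdots\times P_a)\cap G,$$
where $|I(V_0)|$ is prime to $\ell$, the spaces $V_1,\dots,V_a$ are isometric of
dimension $m$, and $P_i\le I(V_i)$ is cyclic. We have $W=G(m,1,a)$, except that
$W=G(m,2,a)$ if $V$ is orthogonal and $V_0=0$. In particular $m<\ell$ and
$a<\ell$. There are two kinds of reflecting hyperplanes.
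\begin{itemize}
 \item For each pair $1\le i<j\le a$ there are $m$ \emph{diagonal} hyperplanes,
  with $Y_h\cong\SL_2(Q)$ acting on $V_i\perp V_j$.
 \item There are $a$ \emph{coordinate} hyperplanes, with
  $Y_h=\Om(V_0\perp V_i)$. They are absent if $W$ is $G(1,1,a)$ or $G(2,2,a)$.
\end{itemize}
Each kind is one $W$-orbit, except that for $W=G(m,2,2)$ the diagonal hyperplanes
form two orbits of length $m/2$.
\smallskip

\emph{Exceptional groups.} Here $\ell\ge5$, and $\cA$ consists of one or two
orbits $\cO_i$. They are given in Table~\ref{tab:exc}; see \cite{BMM93},
\cite[Tab.~3.3]{GM20} and \cite{Sh75}. In the table, $\eps=+$ for odd $d$ and
$\eps=-$ for even $d$, a tilde marks short roots, and $I_2(k)$ is dihedral of
order $2k$. The last column is used in Section~\ref{sec:exc}.

As noted in \cite{Ma}, the list in \cite{GM20} is incomplete for $E_8$ with
$d=8,12$. In these rows $Y_h$ is simply laced with a maximal torus of order
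$\Phi_d(q)$. So it is $A_1(q^4)$ or $\tw2D_4(q)$, respectively $\tw2A_2(q^2)$ or
$\tw3D_4(q)$. These are distinguished by the orders $2,4$, respectively $3,4$, of
the corresponding reflections.

\begin{table}[htb]
\caption{Reflecting hyperplanes in exceptional groups}   \label{tab:exc}
\small
$\begin{array}{ccc|rl|rl|c}
 G& d& W& |\cO_1|& Y_h& |\cO_2|& Y_h& M_1\\ \hline
 G_2(q)& 1,2& I_2(6)& 3& A_1(q)& 3& \tilde A_1(q)& A_2^\eps(q)\\
 \tw3D_4(q)& 1,2& I_2(6)& 3& A_1(q)& 3& A_1(q^3)& A_2^\eps(q)\\
   & 3,6& G_4& 4& A_2^\eps(q)& & & \\
 F_4(q)& 1,2& W(F_4)& 12& A_1(q)& 12& \tilde A_1(q)& D_4(q)\\
   & 3,6& G_5& 4& A_2^\eps(q)& 4& \tilde A_2^\eps(q)& \tw3D_4(q)\\
   & 4& G_8& 6& B_2(q)& & & \\
 E_6^\eps(q)& 1,2& W(E_6)& 36& A_1(q)& & & \\
   & 3,6& G_{25}& 12& A_2^\eps(q)& & & \\
 E_6^{-\eps}(q)& 1,2& W(F_4)& 12& A_1(q)& 12& A_1(q^2)& D_4(q)\\
   & 3,6& G_5& 4& A_2^\eps(q)& 4& A_2(q^2)& \tw3D_4(q)\\
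 E_6^\pm(q)& 4& G_8& 6& A_3^\mp(q)& & & \\
 E_7(q)& 1,2& W(E_7)& 63& A_1(q)& & & \\
   & 3,6& G_{26}& 12& A_2^\eps(q)& 9& A_1(q^3)& E_6^\eps(q)\\
   & 4& G_8& 6& \tw2D_4(q)& & & \\
 E_8(q)& 1,2& W(E_8)& 120& A_1(q)& & & \\
   & 3,6& G_{32}& 40& A_2^\eps(q)& & & \\
   & 4& G_{31}& 60& A_1(q^2)& & & \\
   & 5,10& G_{16}& 12& A_4^\eps(q)& & & \\
   & 8& G_9& 12& A_1(q^4)& 6& \tw2D_4(q)& \\
   & 12& G_{10}& 8& \tw2A_2(q^2)& 6& \tw3D_4(q)& \\
 \tw2F_4(q^2)& \ell\mid q^2-1& I_2(8)& 4& A_1(q^2)& 4& \tw2B_2(q^2)& B_2(q^2)\\
   & \ell\mid q^2+1& G_{12}& 12& A_1(q^2)& & & \\
   & \ell\mid q^4+1& G_8& 6& \tw2B_2(q^2)& & & \\
\end{array}$
\end{table}

These lists show that $\ell\ge5$ whenever $E$ has rank at least $3$, and that the
derived subgroups $Y_h'$ are quasi-simple when $\ell\ge5$.

\subsection{Generation}
Put $\delta(G)=|G:C_G(E)|_p$, and define $\delta(Y_h)$ likewise, using
$E\cap Y_h$. Given $\ell$, the number $\delta(Y_h)$ depends only on the type of
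$Y_h$, including its field.

\begin{lem}   \label{lem:prod}
 We have $\delta(G)=\prod_{h\in\cA}\delta(Y_h)$.
\end{lem}

\begin{proof}
Take roots with respect to a maximal torus containing $\bS$. A root that is
non-trivial on $E$ is trivial on exactly one hyperplane. So the roots of $\bG$
outside $C_\bG(E)$ are the disjoint union, over $h\in\cA$, of the roots of
$C_\bG(h)$ outside $C_\bG(E)$. Now use that a finite reductive group with $n$
positive roots has Sylow $p$-subgroups of order $q^n$.
\end{proof}

\begin{prop}   \label{prop:gen}
 Let $\ell\ge5$, and let $\cO\subseteq\cA$ be $W$-stable and indecomposable with
 $M(\cO)\ne G$. Let $K$ be the simple section of $H=M(\cO)N$ given by
 Proposition~\ref{prop:section}, with $D_h=Y_h'$. Then one of the following
 holds.
 \begin{enumerate}[\rm(1)]
  \item $G=G_2(4)$ or $\tw3D_4(4)$, $\ell=5$, $|\cO|=3$, and $Y_h=\SL_2(4)$ for
   $h\in\cO$.
  \item $K$ is of Lie type in characteristic $p$, the set $\cA(K)$ is $W$-stable
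   with $\cO\subseteq\cA(K)\subseteq\cA$, the groups $Y_h(K)$ and $Y_h$ have the
   same type for $h\in\cO$, and $\delta(K)<\delta(G)$.
 \end{enumerate}
 In particular, $M(\cA)=G$ whenever $\ell\ge5$.
\end{prop}

\begin{proof}
The last claim follows from the first, as $\cO=\cA$ is incompatible with (1) and,
by Lemma~\ref{lem:prod}, with (2). Since $M(\cO)$ is normal in $H$ and not
central, we have $H\ne G$. There are three possibilities for $K$.

\emph{$K$ is sporadic.} Then $K$ is in Table~\ref{tab:spor} and $E$ has rank~2.
As $Y_h$ is of Lie type, $\ell\ne11$. If $\ell=7$, then $W\ge W(K)\ge G_5$ forces
$W=G_5$ and $K=Co_1$. So $Y_h=\SL_3(2)$ and $G$ is $F_4(2)$ or $\tw2E_6(2)$, but
neither order is divisible by $23$. If $\ell=5$, then $3$ divides $|W(K)|$, so
$W$ is $I_2(3)$, $I_2(6)$ or $G_8$. For $W=G_8$ all six hyperplanes have the same
component. In $K$ it would be $\fA_5$, $\fA_7$ or $\fA_9$, contrary to
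Table~\ref{tab:exc}. Otherwise $K=J_2$, and (1) holds.

\emph{$K$ is of Lie type in characteristic $r\ne p,\ell$.} Then for $h\in\cO$ the
simple factor of $Y_h$ is of Lie type in two characteristics. By the list of
exceptional isomorphisms \cite[Thm~2.2.10]{GLS}, and as $\ell\ge5$ differs from
$p$ and $r$, we have $\ell=5$ and this factor is $B_2(2)'\cong A_1(9)$ or
$\tw2A_3(2)\cong B_2(3)$. Consider whichever of $G,K$ has characteristic~2. It is
not classical, since $\cO$ would then consist of coordinate hyperplanes and be
decomposable. So it is $F_4(2)$ or $E_6(2)$, and $|\cO|=6$. If it is $G$, then
$|K|_3\ge9^6>3^6=|G|_3$ by Lemma~\ref{lem:prod}. If it is $K$, then $W=G_8$ and
$G=F_4(3)$, so $|G|_2=2^{15}<|K|_2$. Both are absurd.

\emph{$K$ is of Lie type in characteristic $p$.} Only the inequality in (2)
remains to be shown. Put $X=O_{\ell'}(H)$. Since $C_G(E)\le N\le H$ and
$K\unlhd\bar H$, we have
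$$\delta(G)\ \ge\ |H:C_G(E)|_p\ =\ |X:C_X(E)|_p\;|\bar H:C_{\bar H}(E)|_p
  \ \ge\ |X:C_X(E)|_p\;\delta(K).$$
Suppose $\delta(K)\ge\delta(G)$. Then $H$ contains a Sylow $p$-subgroup of $G$,
and $E$ centralises a Sylow $p$-subgroup of $X$, hence centralises $O_p(H)$. By
Tits' lemma \cite[Thm~2.6.7]{GLS}, a proper subgroup containing a Sylow
$p$-subgroup lies in a proper parabolic subgroup $R$. Then $O_p(R)\le O_p(H)$,
and so $E\le C_G(O_p(R))\le Z(G)O_p(R)$ by \cite[Thm~2.6.5]{GLS}. This is a
contradiction.
\end{proof}

For $1\ne x\in P$ let $\cO(x)$ be the union of the $W$-orbits of those $h\in\cA$
for which $Y_h$ centralises $x$. If $E$ has rank~2, there is at most one such
$h$, so $\cO(x)$ is empty or a single orbit.

\begin{cor}   \label{cor:MN}
 We have $\Sub_G(x)=M(\cO(x))N$.
\end{cor}

\begin{proof}
By the Frattini argument, $C_G(x)$ is generated by $C_N(x)$ and the $F$-fixed
points of the derived subgroup of the Levi subgroup $C_\bG(x)$. The latter form a
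direct product of simply connected groups of Lie type. A factor of order prime to
$\ell$ centralises $P$. A factor with non-trivial cyclic Sylow $\ell$-subgroups
is one of the $Y_h$. Any other factor is generated by groups $Y_h$, by
Proposition~\ref{prop:gen}; here $E$ has rank at least~3, so $\ell\ge5$. Now
apply Lemma~\ref{lem:sub}(a).
\end{proof}

It remains to find $M(\cO)$ when $\cO$ is a proper subset of $\cA$. To exclude
the groups $K$ in Proposition~\ref{prop:gen}(2) we use Zsigmondy's theorem: for
$n\ge3$ and $(q,n)\ne(2,6)$ there is a prime $s$ with $e_s(q)=n$. We call such an
$s$ an \emph{$n$-prime}.

\section{Subnormalisers in groups of classical type}   \label{sec:class}

We keep the notation of Section~\ref{sec:hyp}, with $G=\Om(V)$ and $a\ge2$. In
the next two results orthogonal spaces of small dimension are allowed.

\begin{lem}   \label{lem:coord}
 If $V_0\ne0$, then the $Y_h$ with $h$ a coordinate hyperplane generate $G$.
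\end{lem}

\begin{proof}
By the Frattini argument, $I_i=I(V_0\perp V_i)$ normalises the subgroup they
generate. As $G$ is quasi-simple, it suffices to show
$I(V)=\langle I_1,\dots,I_a\rangle$. In the linear case this follows from the
commutator relation for elementary matrices.

Otherwise, since $m\ge2$ and $\dim V\ge5$, the group $I(V)$ is generated by
elements $g$ with $\dim[V,g]=1$ (see \cite{Ta92}). Such a $g$ lies in $I_i$ if
$[V,g]\le V_0\perp V_i$. So we must move any given vector into some
$V_0\perp V_i$, and by induction on its number of non-zero components we may take
$a=2$. Suppose that all vectors $v_0+v_1+v_2$ in some orbit of
$\langle I_1,I_2\rangle$ have $v_1,v_2\ne0$. In the symplectic case this is
absurd, as $I_2$ is transitive on the non-zero vectors of $V_0\perp V_2$.

In the other cases let $\kappa:V\to\FF_q$ be the quadratic form or the hermitian
norm. Put $D=V_0$ if $V_1$ has non-zero singular vectors, and
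$D=V_0\setminus\{0\}$ if not. Since $\kappa$ takes all values on $V_i$, Witt's
theorem shows that an element of $I_i$ can replace $v_0$ by any $w\in D$.
Replacing $v_0$ by $w$ using $I_1$, and then by $w'$ using $I_2$, adds
$\kappa(w)-\kappa(w')$ to $\kappa(v_2)$.

These differences generate $\FF_q$ additively. Indeed, $\kappa(D)$ contains a
coset of the non-zero squares, which suffices if $0\in D$ or $q\ge4$. Otherwise
$V_1$ is an anisotropic plane and $\ell\mid q+1$, so $q=2$. Then $V_0$ is a
hyperbolic plane and $\kappa(D)=\FF_2$. We can therefore arrange that
$\kappa(v_2)=0$, and then that $v_0\ne0$. Now $I_2$ moves $v_0+v_2$ to $v_0$, a
contradiction.
\end{proof}

\begin{prop}   \label{prop:diag}
 Assume that $V_0=0$, and that $q$ is odd if $G$ is symplectic. Then the $Y_h$
 with $h$ diagonal generate $G$.
\end{prop}

\begin{proof}
Let $\cO$ be the set of diagonal hyperplanes and $M=M(\cO)$. If $\cO=\cA$, then
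either $a=2$ and $G$ is the product of the $Y_h$, or $\ell>a\ge3$ and
Proposition~\ref{prop:gen} applies. So assume $\cO\ne\cA$. It is enough to treat
$a=2$. For if $a\ge3$, this case gives $\Om(V_i)\le M$ for all $i$, and so
$M=M(\cA)=G$.

If $m=2$, then $G$ is $\SL_4^\pm(q)$ or $\Sp_4(q)$. In the quotient
$\Om_6^\pm(q)$ or $\Om_5(q)$ the diagonal hyperplanes become coordinate
hyperplanes, and Lemma~\ref{lem:coord} applies.

Let $m\ge3$, so that $\ell\ge5$. Suppose $M\ne G$ and let $K$ be as in
Proposition~\ref{prop:gen}(2). If $G$ is symplectic, the case $m=2$ shows that
$M$ contains the extension field subgroup $\Sp_4(Q)\ge P$. Its image lies in $K$.
Hence $|K|$ is divisible by a $2m$-prime, and $\cA(K)=\cA$ because
$\Sp_2(Q)\le\Sp(V_1)$ centralises a coordinate hyperplane.

Suppose that $\cA(K)=\cO$, so $G$ is not symplectic. Then $W(K)=I_2(m)$ and all
$Y_h(K)$ have type $A_1(Q)$. So $K$ is $A_2^\pm(Q)$, $B_2(Q)$ or $G_2(Q)$, with
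$m=3$, $4$ or $6$ respectively. For $G=\SL_{2m}^\pm(q)$ this makes $|K|$
divisible by a $9$- or $18$-prime, a $16$-prime, or a $36$-prime respectively.
For $G=\Om_8^+(q)$ and $\Om_{12}^+(q)$ we get an $8$-prime and an $18$-prime. In
no case does this prime divide $|G|$.

So $\cA(K)=\cA$. Then $W(K)$ is imprimitive, contains $I_2(m)$ and has $m+2$
reflecting hyperplanes, so it is not dihedral. Thus $K$ is classical, with the
same $m$ and $Q$ as $G$. For a coordinate hyperplane $h$ we have
$$\delta(Y_h(K))=Q^{(m-2)/2},\quad Q^{(m-1)/2},\quad Q^{m/2}$$
when $K$ has type $\Om_{2m}^+$, $\SL_{2m}^\pm$, $\Sp_{2m}$ respectively. In larger
dimension $\delta(Y_h(K))\ge Q^{m/2}$. By Lemma~\ref{lem:prod}, the inequality
$\delta(K)<\delta(G)$ leaves two possibilities. Either $G=\SL_{2m}^\pm(q)$ and
$K$ has type $\Om_{2m}^+(q^2)$; then a $(4m-4)$-prime divides $|K|$ but not
$|G|$. Or $G=\Sp_{2m}(q)$ and $K$ has type $\Om_{2m}^+(q)$ or
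$\SL_{2m}^\pm(q^{1/2})$; then no $2m$-prime divides $|K|$. Both are impossible.
\end{proof}

The set $\cO(x)$ can be read off from the eigenvalues of $x$. It contains
diagonal hyperplanes if and only if $x$ has the same eigenvalues on two of
$V_1,\dots,V_a$. It contains the coordinate hyperplanes, where these exist, if
and only if $x$ is trivial on one of $V_1,\dots,V_a$. Put
$V_+=V_1\perp\cdots\perp V_a$.

\begin{thm}   \label{thm:class}
 Let $G=\Om(V)$ be as in Section~\ref{sec:hyp}, with $\dim V\ge7$ in the
 orthogonal case, and let $1\ne x\in P$. Then $\Sub_G(x)=MN$, where:
 \begin{enumerate}[\rm(1)]
  \item $M=1$ if $\cO(x)=\emptyset$;
  \item $M=\Om(V_1)\times\cdots\times\Om(V_a)$ if $V_0=0$ and $\cO(x)$ is the set
   of coordinate hyperplanes;
  \item $M=\Om(V_+)$ if $\cO(x)$ is the set of diagonal hyperplanes, unless $G$
   is symplectic with $q$ even; in that case $M=\Om_{am}^\pm(q)\le\Sp(V_+)$, with
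   sign $-$ exactly when $d$ is even and $a$ is odd;
  \item $M=\SL_m(q)$, $\SU_m(q)$ or $\Om_m^+(q^2)$, according as $d$ is odd,
   $d\equiv2$ or $d\equiv0\pmod4$, if $G=\Om_{2m}^+(q)$ and $\cO(x)$ is one of
   the two orbits of diagonal hyperplanes;
  \item $M=G$ otherwise.
 \end{enumerate}
 In cases {\rm(2)--(4)} we have $P\le M$, so that $\Sub_G(x)=N_G(M)$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:MN} we have to compute $M=M(\cO(x))$. Cases (1) and (2)
hold by definition, and (3) is Proposition~\ref{prop:diag} for $V_+$. In the
symplectic case with $q$ even we apply it to the stated orthogonal group. This
contains $P$ and has the same diagonal hyperplanes, with the same groups
$\SL_2(Q)$.

The subgroup named in (4) contains a Sylow $\ell$-subgroup of $G$, which we may
take to be $P$. It has $m/2$ diagonal hyperplanes, again with groups $\SL_2(Q)$.
They form one of the two $W$-orbits, and these orbits are conjugate under $I(V)$.
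So Proposition~\ref{prop:diag} for that subgroup gives (4).

In (5), either Lemma~\ref{lem:coord} applies, or $\cO(x)=\cA$ consists of two
orbits. In the latter case $\ell>a\ge3$, and Proposition~\ref{prop:gen} applies.
\end{proof}

\begin{prop}   \label{prop:L3}
 Let $G=\PSL_3^\pm(q)$ be simple with $(q\mp1)_3=3$, and let $x\in G$ have
 order~$3$. Then $\Sub_G(x)=G$, except that $\Sub_G(x)=N$ for $G=\PSL_3(4)$.
\end{prop}

\begin{proof}
Here $N=3^2{:}Q_8$ is transitive on $P\setminus\{1\}$. So
$N_G(\langle x\rangle)$, which is the image of the monomial group, does not
contain $N$. By the results of Mitchell and Hartley (see
\cite[Tab.~8.3, 8.5]{BHR}) it is maximal unless $G$ is $\PSL_3(4)$ or
$\PSU_3(5)$, and we conclude by Lemma~\ref{lem:sub}(b). In $\PSL_3(4)$ we have
$C_G(x)=P$. In $\PSU_3(5)$ the maximal overgroups of $N$ are isomorphic to
$M_{10}$ \cite{Atl} and have no element of order~6, whereas $C_G(x)$ has one.
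\end{proof}

\section{Subnormalisers in groups of exceptional type}   \label{sec:exc}

\begin{thm}   \label{thm:exc}
 Let $G$ and $\ell$ be as in Table~\ref{tab:exc}, and let $1\ne x\in P$. Then
 $\Sub_G(x)=G$, except in the following cases.
 \begin{enumerate}[\rm(1)]
  \item $\cO(x)=\emptyset$, and $\Sub_G(x)=N$.
  \item $\cO(x)=\cO_1$ in a row with an entry $M_1$, and
   $\Sub_G(x)=M_1N=N_G(M_1)$.
  \item $\cO(x)=\cO_2$ and $G$ is $G_2(3^f)$ or $F_4(2^f)$. Then $\Sub_G(x)$ is
   the image of the group in {\rm(2)} under an exceptional graph automorphism.
  \item $\cO(x)=\cO_2$, $G=G_2(4)$, $\ell=5$, and $\Sub_G(x)=J_2$.
 \end{enumerate}
\end{thm}

\begin{proof}
Put $\cO=\cO(x)$ and $M=M(\cO)$. By Corollary~\ref{cor:MN} and
Proposition~\ref{prop:gen} we may assume that $\cO$ is one of two orbits.

In (2), $G$ has a subsystem subgroup $M_1$ of the listed type (see
\cite[Tab.~5.1]{LSS92}), and comparing orders we may assume $P\le M_1$. It has
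$|\cO_1|$ reflecting hyperplanes, with groups $Y_h(M_1)$ of the type listed for
$\cO_1$. None of these lies in a group $Y_h$ with $h\in\cO_2$. For such a $Y_h$
either has only short roots, or has several simple components permuted cyclically
by $F$, or is a Suzuki group. Hence $\cA(M_1)=\cO_1$, and $M=M_1$ by
Proposition~\ref{prop:gen} applied to $M_1$. Case (3) follows, since the graph
automorphism interchanges long and short roots.

By \cite{Atl}, $G_2(4)$ has a subgroup $J_2$ in which $N=5^2{:}I_2(6)$ is
maximal, and which contains the full centraliser $5\times\fA_5$ of some
$5$-element $y$. So $\Sub_G(y)=J_2$. As $\SU_3(4)\not\le J_2$, we have
$\cO(y)=\cO_2$. This gives (4). We must show that $M=G$ in all other cases.

First let $E$ have rank at least~3. Then $\cO=\cO_2$, and $W$ is $W(F_4)$ or
$G_{26}$, with a parabolic subgroup $G(2,1,2)$ or $G(3,1,2)$ respectively. The
corresponding $d$-split Levi subgroup has a factor $\Sp_4(q)$ with $q$ odd,
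$\SL_4^\pm(q)$ or $\SL_6^\pm(q)$, for $\bG$ of type $F_4$, $E_6$ or $E_7$. Its
diagonal hyperplanes belong to $\cO_2$ and its coordinate hyperplanes to $\cO_1$.
By Proposition~\ref{prop:diag} this factor lies in $M$, so $M=M(\cA)=G$.

Now let $E$ have rank~2, and suppose $M\ne G$. As $|\cO|\ge3$, there is a section
$K$ as in Proposition~\ref{prop:gen}(2). We look it up in the lists of
Section~\ref{sec:hyp}. If $W=I_2(6)$, then $W(K)$ is $I_2(3)$ or $I_2(6)$. If
$W=G_5$, then $W(K)$ is $G_4$ or $G_5$. For $G=\tw2F_4(q^2)$, only $G$ itself has
the required Suzuki components. For $E_8(q)$ with $d=8$, again only $G$
qualifies: $E_7(q)$ would need $d=4$, the number $q^4$ is not an odd power of
$2$, and $G_9$ contains no $I_2(m)$ with $m\ge12$. For $d=12$ the only other
candidate is $F_4(q^2)$. Using $\delta(K)<\delta(G)$, we are left with the
following pairs.
$$\begin{array}{c|ccccccc}
 G& \tw3D_4(q)& E_6^\pm(q)& E_8(q)& G_2(q)& F_4(q)& G_2(q)& F_4(q)\\
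 K& A_2^\pm(q^3)& \tw3D_4(q^2)& F_4(q^2)& \tw3D_4(q^{1/3})& E_6^\pm(q^{1/2})&
   A_2^\pm(q)& \tw3D_4(q)\\ \hline
 n& 9\text{ or }18& 24& 16& 4& 5& &
\end{array}$$
In the first five, an $n$-prime divides $|K|$ but not $|G|$.

In the last two we have $p\ne3$, respectively $p\ne2$. The order of $K$ divides
that of no proper parabolic subgroup of $G$. By the Borel--Tits theorem
\cite[Thm~3.1.3]{GLS}, the normaliser of a non-trivial $p$-subgroup lies in such
a parabolic subgroup. So the Frattini argument shows that $O_{\ell'}(MN)$ is a
$p'$-group. Let $u\in Y_h$, for $h\in\cO$, be a short root element of $G$. Its
image $\bar u\in Y_h(K)$ is a long root element of $K$, and by coprime action
$C_K(\bar u)$ is covered by a subgroup of $C_G(u)$. The centralisers that we need
are given in \cite[Ch.~22]{LS12}.

For $G=F_4(q)$ with $q$ odd, $|C_G(u)|_{p'}=2|\SL_4^\pm(q)|_{p'}$. This is not
divisible by both a $3$-prime and a $6$-prime. But $C_K(\bar u)$ contains
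$\SL_2(q^3)$, a contradiction.

For $G=G_2(q)$ with $p\ne3$ we have $|C_G(u)|_p=q^4$. Let $\alpha,\beta$ be
simple roots with $\alpha$ short, and take $u\in U_{2\alpha+\beta}$. Then
$U_\beta U_{2\alpha+\beta}U_{3\alpha+\beta}U_{3\alpha+2\beta}$ is a Sylow
$p$-subgroup of $C_G(u)$, with derived subgroup $U_{3\alpha+2\beta}$. So $u$ lies
in the derived subgroup of no $p$-subgroup of $C_G(u)$. But the transvection
$\bar u$ lies in both the centre and the derived subgroup of a Sylow $p$-subgroup
of $K$. This subgroup lifts isomorphically to a $p$-subgroup containing $u$,
which is the final contradiction.
\end{proof}

\begin{rem}   \label{rem:E8}
For $E_8(q)$ with $d=8$ and $C_G(x)=\Phi_8.A_1(q^4)$ we obtain $\Sub_G(x)=G$,
whereas \cite[Tab.~2]{Ma} gives $D_4(q^2).W(G_2)$. That subgroup does contain
$N$. However, $D_4(q^2)$ has only six reflecting hyperplanes, so it cannot
contain all twelve groups $Y_h=A_1(q^4)$. Note also that in case (2) the
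subnormaliser is proper for every $x$ with $\cO(x)=\cO_1$, while that table
records one centraliser in each row.
\end{rem}

\section{Subnormalisers in alternating groups}   \label{sec:alt}

For odd $\ell$, the Sylow $\ell$-subgroups of $\fA_n$ are abelian exactly when
$n=a\ell+r$ with $0\le a,r<\ell$. The argument here is close to that of
\cite[\S5]{Ma}.

\begin{prop}   \label{prop:alt}
 Let $G=\fA_n$ with $n$ as above, and let $x\in P$ be a product of $k\ge1$
 disjoint $\ell$-cycles. Then $\Sub_G(x)=N$ if $k=a$, and
 $\Sub_G(x)=(\fS_\ell\wr\fS_a)\cap G$ if $r=0$ and $k=a-1$. Otherwise
 $\Sub_G(x)=G$.
\end{prop}

\begin{proof}
If $k=a$, then $C_G(x)$ normalises $P$. Otherwise $C_G(x)$ contains the
alternating group on the fixed point set $\Delta$ of $x$. This set consists of
$a-k$ of the $a$ non-trivial orbits of $P$, which $N$ permutes as $\fS_a$,
together with the $r$ fixed points of $P$. If $\Delta$ is a single orbit, we
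obtain $\fA_\ell^aN=(\fS_\ell\wr\fS_a)\cap G$, and this contains $C_G(x)$. If
not, the $N$-translates of $\Delta$ form a connected cover of $\{1,\dots,n\}$.
The alternating groups on two intersecting sets of size at least~3 generate the
alternating group on their union, so $\Sub_G(x)=G$.
\end{proof}

\section{Subnormalisers in sporadic groups}   \label{sec:spor}

All data in this section are from \cite{Atl} and \cite{Wi98}. The sporadic groups
with abelian non-cyclic Sylow $\ell$-subgroups for odd $\ell$ are $M_{11}$,
$M_{22}$, $M_{23}$, $HS$ and $O'N$ for $\ell=3$, and those in
Table~\ref{tab:spor}, where $|P|=\ell^2$. For each $W$-orbit of hyperplanes $h$
with $C_G(h)$ non-solvable, the last column gives the orbit length and the simple
quotient of the component of $C_G(h)$.

\begin{table}[htb]
\caption{Sporadic groups with $\ell\ge5$}   \label{tab:spor}
$\begin{array}{cc|c|l}
 G& \ell& W& \text{components}\\ \hline
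 \tw2F_4(2)'& 5& 4.\fA_4& \text{none}\\
 J_2& 5& I_2(6)& (3,\fA_5)\\
 Suz& 5& 4\times\fS_3& (3,\fA_5),\ (3,\fA_6)\\
 He& 5& 4.\fA_4& (6,\fA_5)\\
 Fi_{22}& 5& 4.\fS_4& (6,\fA_5)\\
 Fi_{23}& 5& 4.\fS_4& (6,\fA_7)\\
 Fi_{24}'& 5& 4.\fS_4& (6,\fA_9)\\
 Co_1& 7& 3\times2.\fA_4\cong G_5& (4,\fA_7),\ (4,\PSL_3(2))\\
 Th& 7& 3\times2.\fS_4& (8,\PSL_3(2))\\
 \mathbb B& 7& 3\times2.\fS_4& (8,\PSL_3(4))\\
 \mathbb M& 11& 5\times2.\fA_5& (12,M_{12})\\
\end{array}$
\end{table}

\begin{prop}   \label{prop:spor}
 Let $G$ and $\ell$ be as above, and let $1\ne x\in P$. Then $\Sub_G(x)=G$,
 except in the following cases.
 \begin{enumerate}[\rm(1)]
  \item $G=M_{11}$ or $\tw2F_4(2)'$, or $G=J_2$ and $|C_G(x)|=50$. Then
   $\Sub_G(x)=N$.
  \item $G=Suz$ and $|C_G(x)|=300$. Then $\Sub_G(x)=J_2.2$.
  \item $G=Fi_{22}$. Then $\Sub_G(x)=\Om_8^+(2).\fS_3$.
 \end{enumerate}
\end{prop}

\begin{proof}
In $M_{11}$, $O'N$, $\tw2F_4(2)'$, $J_2$, $He$ and $Co_1$ the solvable group $N$
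is maximal. Here $C_G(x)$ normalises $P$ in the cases listed in (1), and is
non-solvable otherwise. In $M_{22}$, $M_{23}$ and $HS$ the group $C_G(x)$ has an
element of order $6$, $15$ and $15$ respectively, and no maximal subgroup
containing $N$ has one.

For $Fi_{23}$, $Fi_{24}'$, $Th$, $\mathbb B$ and $\mathbb M$, apply
Proposition~\ref{prop:section} to $H=\Sub_G(x)$ and the set of all hyperplanes.
If $K$ is sporadic, Table~\ref{tab:spor} shows $K\cong G$, so $H=G$. If $K$ is of
Lie type, so are the components. Then $G$ is $Th$ or $\mathbb B$, and $K$ has
characteristic~2. Lemma~\ref{lem:prod} gives $|K|_2\ge8^8$, respectively
$|K|_2\ge64^8$, which exceeds $|G|_2=2^{15}$, respectively $2^{41}$.

In $Fi_{22}$ we have $|N|=2400$ and $|C_G(x)|=600$, and the same values occur in
the subgroup $\Om_8^+(2).\fS_3$. So this subgroup contains $\Sub_G(x)$. Equality
holds because, by Proposition~\ref{prop:gen}, the six components $\fA_5$ generate
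$\Om_8^+(2)$.

In $Suz$ the maximal overgroups of $N$ have type $J_2.2$, and $N$ is maximal in
them. They contain no centraliser $5\times\fA_6$. Let $y\in J_2$ have centraliser
$5\times\fA_5$ in $J_2$. It commutes with an element $z$ of order~3 such that
$C_{J_2}(z)=3.\fA_6$. This forces $C_G(z)=3.\PSU_4(3)$, whence $|C_G(yz)|=15$. So
$C_G(y)$ is not $5\times\fA_6$. It therefore has order $300$ and lies in $J_2$,
which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sub} gives the reduction to simple groups, as well as (a). If $G$
is of Lie type in characteristic $\ell$, then $G=\PSL_2(\ell^f)$ and $C_G(x)=P$,
so $\Sub_G(x)=N$.

Let $\ell=2$. By \cite{Wa69}, $G$ is $\PSL_2(2^f)$, $\PSL_2(q)$ with
$q\equiv\pm3\pmod8$, $\tw2G_2(q^2)$ or $J_1$. In each of these $N$ is transitive
on $P\setminus\{1\}$. So $\Sub_G(x)$ contains $N$ and the centralisers of all
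involutions of $P$, and is either $G$ or strongly embedded. By Bender's theorem
\cite{Be71}, a simple group with abelian Sylow $2$-subgroups and a strongly
embedded subgroup is isomorphic to some $\PSL_2(2^f)$. This proves (b).

Finally let $\ell$ be odd and $P$ non-cyclic. Alternating and sporadic groups are
covered by Propositions~\ref{prop:alt} and~\ref{prop:spor}. Groups of Lie type in
characteristic different from $\ell$ are covered by Theorems~\ref{thm:class}
and~\ref{thm:exc} together with Lemma~\ref{lem:sub}(c), and by
Proposition~\ref{prop:L3}.
\end{proof}

\end{document}
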